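\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Light-by-light scattering below the threshold of new physics:\\
the optimal bound on the cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Light-by-light scattering at the LHC is used to constrain large extra dimensions and other heavy
states. The limits rest on a cross section truncated at dimension 8, sometimes multiplied by a form
factor chosen by hand. We replace this approximation by an inequality which holds to all orders in
$s/M^2$, in any causal, unitary and weakly coupled theory with threshold $M$. For $s\le 2M^2/5$ and at
every angle, the cross section is at least an explicit function $R(s/M^2)\ge 625/972$ times the
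helicity-conserving part of the truncated one, which is all of it for Kaluza-Klein gravitons. No larger
function of $s$ is possible. We also obtain the exact minimum as a function of the angle in the central
region, and the exact range of the equal-helicity amplitude. For general four-photon couplings, the
cross section is at least $0.58$ times its truncated value. All proofs are analytic. Finally, we give
the consequences for form factors and for existing limits.
\end{abstract}

\tableofcontents

\section{Introduction}

In ultra-peripheral collisions, the LHC produces interactions of two nearly real photons. Their elastic
scattering has been observed with lead beams \cite{lbl}, and it is searched for at the TeV scale with
tagged protons \cite{cmstotem}. This programme is reviewed by Schoeffel et al.\ \cite{review}, who use
it as a probe of axion-like particles (ALPs) and of Kaluza-Klein (KK) gravitons. Following
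\cite{fg,fichet}, the effect of heavy states is written there as
\be
{\cal L}_{4\gamma}=\zeta_1F_{\mu\nu}F^{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}
+\zeta_2F_{\mu\nu}F^{\nu\rho}F_{\rho\lambda}F^{\lambda\mu}.
\label{lag}
\ee
With $g=2(4\zeta_1+3\zeta_2)$ and $f=2(4\zeta_1+\zeta_2)$, this effective field theory (EFT) gives
\be
\frac{d\sigma_{\rm EFT}}{d\Omega}=\frac{(s^2+st+t^2)^2}{64\pi^2s}\,(g^2+2f^2).
\label{eft}
\ee
We write $d\sigma_0$ for the term in $g^2$. The KK gravitons of \cite{review} have $f=0$, and the
cross section from which their mass limit is extracted is exactly $d\sigma_0$.

The difficulty is visible from orders of magnitude. Eq.~(\ref{eft}) grows like $s^3$, so the limits are
driven by the largest accepted masses, which approach 2 TeV with tagged protons. For new states at
$M\simeq3$ TeV, the expansion parameter $s/M^2$ is then about $0.4$, and the neglected operators may
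reduce the signal. It is customary to multiply the couplings by a factor such as $(1+s/\Lambda^2)^{-n}$,
as done in \cite{review} for $W$ pairs. This choice is not derived from a principle.

Much is known on the individual coefficients of the low-energy expansion. Dispersion relations fix signs
\cite{adams}, and with crossing symmetry they bound ratios of coefficients on both sides
\cite{twz,chvd}. For photons, such bounds are given in \cite{hmrv,cghrs}. The non-perturbative problem
is studied numerically in \cite{haring}, and constraints on the spectrum are proved in \cite{hlt}.
Closest in spirit to our purpose, the scalar amplitude itself was bounded in \cite{hsz} by means of
geometric function theory. To our knowledge, the smallest photon-photon cross section allowed at a
given physical energy and angle has not been determined. This is the quantity needed to set a limit.

In this paper, we determine it under the standard assumptions recalled in section \ref{sec:form}. Our
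main result is that, for $0<s\le 2M^2/5$ and all angles,
\be
\boxed{\;\frac{d\sigma}{d\Omega}\ \ge\ R\!\left(\frac{s}{M^2}\right)\frac{d\sigma_0}{d\Omega},\qquad
R(z)=\frac{8}{9\,(1+z/2)^4}+\frac{1}{9\,(1-z)^2(1+z/2)^2}\;}
\label{main}
\ee
The function $R$ decreases from $1$ to $R(2/5)=625/972\simeq0.643$. Equality is reached at $90^\circ$
for every such $s$, so that $R$ is the best possible form factor. Three other results complete it: the
exact range of the equal-helicity amplitude, Eq.~(\ref{range}), the exact minimum at central angles,
Eq.~(\ref{central}), and a bound for arbitrary $(\zeta_1,\zeta_2)$, Eq.~(\ref{both}).

Two ingredients are borrowed. Adding crossing sum rules to a dispersion relation until its integrand
has a fixed sign is the method of \cite{twz,chvd}, used at finite momentum transfer in \cite{cmrs}. The
amplitude which saturates our lower bounds is the infinite spin tower, known from \cite{chvd} and often
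met near the boundary of allowed regions \cite{shaovichi,traj}. What we add are the explicit
combinations of sum rules, and the proof that this amplitude is the minimum at finite energy.

\section{Formalism of dispersion relations for photon-photon scattering}
\label{sec:form}

\subsection{Setting of the problem}

By crossing symmetry, the helicity-conserving amplitudes are given, up to phases, by a single symmetric
function $\Phi$ with $\Phi(0,0)=1$ \cite{haring,hlt}:
\[
{\cal A}_{++\to++}=g\,s^2\,\Phi(t,u),\qquad
{\cal A}_{+-\to+-}=g\,u^2\,\Phi(t,s),\qquad
{\cal A}_{+-\to-+}=g\,t^2\,\Phi(u,s).
\]
The amplitude ${\cal G}={\cal A}_{++\to--}$ is symmetric in $s,t,u$ and starts as $f(s^2+t^2+u^2)$.
We make three assumptions.
\begin{enumerate}
\item[(i)] \emph{Threshold.} The amplitudes are singular only where $s$, $t$ or $u$ is real and at least
$M^2$. Tree-level exchanges and loops of heavy particles are both allowed. Loops of photons and other
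light particles are neglected, as is massless gravity. This is the usual weak coupling approximation.
\item[(ii)] \emph{Causality.} At fixed $t\in[-M^2/2,0]$, the amplitudes are analytic in the cut $s$
plane and ${\cal A}/s^2\to0$ as $|s|\to\infty$.
\item[(iii)] \emph{Unitarity.} The absorptive parts have partial wave expansions whose coefficients form
positive semidefinite matrices in helicity space.
\end{enumerate}
We also assume parity, which matters only for ${\cal G}$. It is known that these assumptions imply
$|f|\le g$ \cite{haring}, and we take $g>0$.

From now on we set $M=1$ and use the positive variables
\[
p=-t,\qquad q=-u,\qquad s=p+q,\qquad y=p/s,\qquad x=q/s=1-y .
\]
We take $p,q>0$. The forward and backward directions follow by continuity.

\subsection{Mass and spin dependences}

At fixed $t=-p$, the function $\Phi$ vanishes at infinity, so it obeys a dispersion relation without
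subtraction. There are two cuts, which we label A and B.

Cut A contains opposite-helicity states of squared mass $\mu\ge1$ and spin $J=n+2\ge2$. Their angular
function is $d^J_{22}=(1-z)^2Q_n(z)$, where $z=\sin^2(\theta/2)$ and $Q_n(z)=P_n^{(0,4)}(1-2z)$ is a
Jacobi polynomial. The factor $(1-z)^2$ is the helicity prefactor already removed from $\Phi$. Cut B
contains equal-helicity states of even spin, with the Legendre polynomial $P_J(1-2z)$. We abbreviate
\[
Q=Q_n(p/\mu),\qquad P=P_J(1-2p/\mu).
\]
Then, for $0\le p\le1/2$ and $p-1<v<1$,
\be
\Phi(-p,v)=\av{Q\,\frac{\mu}{\mu-v}}_A+\av{P\,\frac{\mu}{\mu-p+v}}_B .
\label{disp}
\ee
The brackets are integrals over $\mu$ and sums over spin with positive weights. The condition
$\Phi(0,0)=1$ gives $\av{1}_A+\av{1}_B=1$. In particular the sums converge absolutely, since
$|P|\le1$ and $|d^J_{22}|\le1$.

The symmetry $\Phi(-p,0)=\Phi(0,-p)$ gives the only crossing sum rule that we need:
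\be
N(p)\equiv\av{Q-\frac{\mu}{\mu+p}}_A+\av{(P-1)\frac{\mu}{\mu-p}}_B=0 .
\label{null}
\ee
Any linear combination of values of $\Phi$, of $N$ and of a constant can be written as
$\av{K_A}_A+\av{K_B}_B$. We call $K_A$ and $K_B$ its kernels. A common lower bound on the two kernels is
a lower bound on the combination.

Two solutions play a special role. The exchange of a scalar or of an ALP of mass $M$ is a B state with
$J=0$ and gives $\Phi=1/(1-s)$. The infinite spin tower is
\be
\Phi_*(t,u)=\frac{1}{(1-t)(1-u)},
\label{tower}
\ee
with vanishing helicity-violating amplitudes. It satisfies (i) and (ii), and it has only A states, at
$\mu=1$. Their weights are the coefficients of $1/(1+z)$ on the basis $Q_n$. They are positive, because
the Rodrigues formula gives
\[
\int_0^1\frac{(1-z)^4Q_n(z)}{1+z}\,dz=\int_0^1\frac{z^n(1-z)^{n+4}}{(1+z)^{n+1}}\,dz>0 .
\]
Thus (iii) holds as well.

\subsection{Expression of the cross section}

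We define
\[
X=\Phi(-p,-q),\qquad U=\Phi(-p,s),\qquad T=\Phi(-q,s),\qquad S=X^2+x^4U^2+y^4T^2 .
\]
These quantities are real below threshold. We average over helicities and drop the non-negative
contribution of the amplitudes $++\to+-$. With $e=x^4+y^4$, this gives
\be
\frac{d\sigma}{d\sigma_0}\ \ge\ \frac{S}{1+e}+2\left(\frac{{\cal G}}{g\,(s^2+t^2+u^2)}\right)^2 .
\label{ratio}
\ee
For the tower (\ref{tower}) this is an equality, with ${\cal G}=0$ and
\[
X_*=\frac1{(1+p)(1+q)},\qquad U_*=\frac{1+q}{1-s}\,X_*,\qquad T_*=\frac{1+p}{1-s}\,X_* .
\]

\section{Bounds on the helicity amplitudes}

Unless stated otherwise, $s\le2/5$ in this section and in the next one.

\subsection{The angular functions}

We first show that, for all spins and for $0\le z\le1/2$,
\be
-m(z)\le Q_n(z)\le\frac1{1-2z^2},\qquad -\frac12\le P_J(1-2z)\le1,\qquad
m(z)\equiv\frac{3}{6-12z+2z^2}.
\label{ang}
\ee
The argument is the classical positivity of Gram matrices of spherical functions \cite{schoenberg},
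applied to three points.

Let us rotate the state $|J,2\rangle$ by elements of $SU(2)$ which send the spin-up spinor to $\chi$ and
to $\chi'$. The overlap of the two rotated states is
$\langle\chi,\chi'\rangle^4\,Q_n(1-|\langle\chi,\chi'\rangle|^2)$. We choose
$\chi_j=(\sqrt{1-r},\sqrt r\,\omega^j)$, with $j=0,1,2$, $\omega=e^{2\pi i/3}$ and $0\le r\le1/2$.
Consecutive spinors have the overlap $\xi=1-r+r\omega$, and $|\xi|^2=1-z$ with $z=3r(1-r)$. The Gram
matrix of the three states is circulant. Its eigenvalues are
\[
1+2\,Q_n(z)\,{\rm Re}(\omega^j\xi^4)\ \ge\ 0 .
\]
For $j=0$ we use $r(1-3r/2)\le z/3$:
\[
2\,{\rm Re}\,\xi^4=2(1-z)^2-12r^2(1-3r/2)^2\ \ge\ 2(1-z)^2-\tfrac43z^2=1/m(z)>0 .
\]
This gives the lower bound on $Q_n$. For $j=1$, the binomial expansion gives
$2\,{\rm Re}(\omega\xi^4)=-1+18r^2(1-r)^2=-1+2z^2$, hence the upper bound. The same construction with
$|J,0\rangle$ gives $1+2P_J\ge0$.

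Both $m(z)$ and $1/(1-2z^2)$ increase with $z$. We may therefore replace $z=p/\mu$ by $p$ in these
bounds.

\subsection{Equal helicities}
\label{sec:equal}

We take $p\le q$, so that $p\le1/5$. A preliminary inequality is needed:
\be
h\equiv\frac{q(1+p)}{p(1+q)^2}>m(q).
\label{hm}
\ee
If $q\le1/5$, then $h\ge1/(1+q)\ge5/6>75/92=m(1/5)$. If $q\ge1/5$, then $p\le2/5-q$ and
\[
h\ge h_0(q)=\frac{q\,(7/5-q)}{(2/5-q)(1+q)^2},\qquad h_0(1/5)=5/6 .
\]
On $[1/5,2/5)$ we have
\[
\frac{h_0'}{h_0}=\frac1q+\frac1{2/5-q}-\frac1{7/5-q}-\frac2{1+q}\ \ge\ 10-1-\frac53=\frac{22}{3}.
\]
The function $m'/m$ is increasing there, and its value at $2/5$ is $130/19<22/3$. This proves
Eq.~(\ref{hm}).

We now consider $X-X_*-N(q)/(1+p)$, and we apply Eq.~(\ref{disp}) with the larger variable $q$ held
fixed. In this paragraph only, $Q$ and $P$ are thus taken at $q/\mu$. The kernels are
\begin{align*}
K_A&=\frac{\mu-1}{1+p}\left[\frac{q}{(1+q)(\mu+q)}+\frac{p\,Q}{\mu+p}\right],\\
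K_B&=\frac{1}{(1+p)(\mu-q)}\left[\frac{q(\mu+1)}{1+q}+P\,\frac{\mu\,p\,(\mu+1-q)}{\mu-s}\right].
\end{align*}
Since $(\mu+p)/(\mu+q)\ge(1+p)/(1+q)$, the bracket in $K_A$ is at least $p(h+Q)/(\mu+p)$. This is
positive by Eqs.~(\ref{ang}) and (\ref{hm}). In $K_B$ we use $P\ge-1/2$ and $\mu/(\mu-s)\le5/3$. The
bracket then exceeds $(\mu+1)[q/(1+q)-5p/6]$, which is non-negative because $p(1+q)/q=p/q+p\le6/5$.
Hence $X\ge X_*$.

For the upper bound, we hold the smaller variable $p$ fixed. The kernels of $X$ are $Q\mu/(\mu+q)$ and
$P\mu/(\mu-s)$. Both are at most $1/(1-s)$, since $2p^2\le s$. This last step holds for all $s<1$.

Restoring $M$, we have obtained at all angles
\be
\frac{1}{(1-t/M^2)(1-u/M^2)}\ \le\ \frac{{\cal A}_{++\to++}}{g\,s^2}\ \le\ \frac1{1-s/M^2}.
\label{range}
\ee
The two ends are reached by the tower and by an ALP. Their mixtures give all intermediate values.

The tower is the only $\Phi$ that reaches the lower end. Indeed, equality at one point with $p>0$ leaves
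only A states at $\mu=1$. Eq.~(\ref{disp}) then gives $\Phi(t,v)=\Phi(t,0)/(1-v)$, and the symmetry of
$\Phi$ gives $\Phi=\Phi_*$.

\subsection{Equal and opposite helicities together}

The amplitude $U$ can be smaller than $U_*$, but only if $X$ is larger than $X_*$. To make this precise,
we define, for either ordering of $p$ and $q$,
\[
I_\nu(p,q)=\frac{s(1+\nu q)\,\Phi(-p,-q)+q(1-\nu s)\,\Phi(-p,s)}{s+q},\qquad \nu=0,1 .
\]
With $\Delta=(\mu+q)(\mu-s)=\mu^2-p\mu-sq$, its kernels are
\be
K_A=Q\left[1+\frac{sq(1-\nu\mu)}{\Delta}\right],\qquad K_B=P\,\frac{\mu(\mu+\nu sq)}{\Delta}.
\label{Ikern}
\ee

\subsubsection{Away from the forward direction}

The kernels of $I_1-N(p)-1/(1+p)$ are
\begin{align*}
K_A&=(\mu-1)\left[\frac{p}{(1+p)(\mu+p)}-\frac{sq\,Q}{\Delta}\right],\\
K_B&=\frac1{\mu-p}\left[\frac{p(\mu+1)}{1+p}+P\,\frac{\mu\,sq\,(\mu+1-p)}{\Delta}\right].
\end{align*}
Their signs are controlled by the single parameter
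\[
\rho(p,q)=\frac{sq\,(1+p)^2}{p\,(1-s)(1+q)(1-2p^2)} .
\]
We have $\Delta/\mu\ge(1-s)(1+q)$ and $P\ge-1/2$, so that $K_B\ge0$ when $\rho\le2$. Next,
$\Delta/[\mu(\mu+p)]$ increases with $\mu$. With the upper bound on $Q$, this gives
\[
K_A\ \ge\ \frac{p}{1+p}\,\frac{\mu-1}{\mu+p}\left(1-\frac{\rho}{\mu}\right).
\]
The right-hand side is negative only for $1<\mu<\rho$. In that interval,
$(\mu-1)(\rho-\mu)/\mu^2\le(\rho-1)^2/(4\rho)$. Writing $a_+=\max(a,0)$, we conclude that
\be
I_1(p,q)\ge\frac{1-\delta}{1+p},\qquad \delta=\frac{p\,(\rho-1)_+^2}{4\rho},\qquad
\mbox{provided that }\rho(p,q)\le2 .
\label{I1}
\ee

Let us now fix $p\le q$. For the reversed pair, we always have $\rho(q,p)\le1$. Indeed,
$\rho(q,p)\le2/[3h(1-2q^2)]$. For $q\le1/5$, this is at most $20/23$ because $h\ge5/6$. For $q\ge1/5$ we
use $h>m(q)$, and $3m(q)(1-2q^2)\ge2$ is equivalent to $22q^2-24q+3\le0$, which holds on $[1/5,2/5]$.

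We thus have three linear inequalities, the second one under the condition $\rho(p,q)\le2$:
\begin{align}
X&\ \ge\ X_*, \label{L0}\\
X+x\,\frac{1-s}{1+q}\,U&\ \ge\ (1-\delta)(1+x)\,X_*, \label{L1}\\
X+y\,\frac{1-s}{1+p}\,T&\ \ge\ (1+y)\,X_* . \label{L2}
\end{align}
For $\delta=0$, the tower saturates all three.

\subsubsection{Near the forward direction}

When $p\ll q$, we use $I_0$. Let $G=1+sq/\Delta=\mu(\mu-p)/\Delta$, and let $\lambda$ be its value at
$\mu=1$. Then
\[
1+sq/\mu^2\le G\le\lambda\le1/(1-s^2)\le25/21 .
\]
The B kernel of $I_0-\lambda N(p)$ is
\[
K_B=\frac{\mu}{\mu-p}\,\big[PG+\lambda(1-P)\big]\ \ge\ \frac{\mu^2}{\Delta}\ \ge\ 1 .
\]
We put $\epsilon=p^2/(sq)=y^2/x$, so that $p^2\le4\epsilon/25$. Using also $1-2p^2\ge23/25$, the A kernel
obeys
\begin{align*}
K_A&=\lambda-(\lambda-G)\,Q-\frac{\lambda p}{\mu+p}
\ \ge\ 1+\frac{sq}{\mu^2}-\frac{\lambda p}{\mu}-\frac4{21}\,\frac{2p^2}{1-2p^2}\\
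&\ge\ 1-\left(\frac{\lambda^2}4+\frac{32}{483}\right)\epsilon .
\end{align*}
The last bracket is smaller than $0.425$. Therefore, for $p\le q$,
\be
X+xU\ \ge\ (1+x)(1-0.425\,\epsilon).
\label{L3}
\ee

\subsection{The helicity-flip amplitude}

By (iii), the spectral weight of ${\cal G}$ is that of the B states multiplied by a factor
$\eta(\mu,J)\in[-1,1]$. The dispersion relation at $t=-p$ reads
\[
{\cal G}(s,t)={\cal G}(0,t)
+g\av{\eta\,\mu^3P\left[\frac1{\mu-s}+\frac1{\mu+q}-\frac1\mu-\frac1{\mu-p}\right]}_B .
\]
By crossing, ${\cal G}(0,t)={\cal G}(t,0)$. The same relation at zero momentum transfer gives this term
as $g\av{2\eta\mu^2p^2/(\mu^2-p^2)}_B$. In particular, $f=g\av{\eta}_B$.

With $\Sigma=s^2+p^2+q^2=2(sq+p^2)$, we obtain
\[
\frac{{\cal G}}{g\Sigma}=\av{\eta\left[w_0-w_1\,(1-P)\frac{\mu}{\mu-p}\right]}_B,
\]
where
\[
w_0=1+\frac1\Sigma\left[\frac{s^3}{\mu-s}-\frac{p^3}{\mu+p}-\frac{q^3}{\mu+q}\right],\qquad
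w_1=\frac{sq}{\Sigma}\left[\frac\mu{\mu-s}+\frac\mu{\mu+q}\right].
\]
We take $p\le q$. We may suppose $\varphi=f/g\ge0$, and we put $B=\av{1}_B\ge\varphi$.

First, $w_0\ge1$. Replacing $\mu+p$ and $\mu+q$ by $\mu+s$, and using $p^3+q^3=s^3-3spq$, $pq\le s^2/4$
and $\Sigma\ge3s^2/2$, we find
\[
w_0-1\le\frac{s\,(3+5s)}{6(1-s^2)}\le s .
\]
The negative part of $\eta$ has a total weight of at most $(B-\varphi)/2$. Hence
$\av{\eta w_0}_B\ge\varphi-s(B-\varphi)/2$.

Second, the sum rule (\ref{null}) and Eq.~(\ref{ang}) give
\[
\av{(1-P)\frac\mu{\mu-p}}_B\le(1-B)\,p\left[\frac1{1+p}+\frac{2p}{1-2p^2}\right]
\le\frac{175}{138}\,(1-B)\,p .
\]
The bracket in $w_1$ is largest at $\mu=1$, where it is at most $5/2$. Moreover,
$p\,sq/\Sigma=sxy/[2(1-xy)]\le s/6$. Thus $p\,w_1\le5s/12$, and the term in $w_1$ is bounded in
magnitude by $\frac{875}{1656}s(1-B)\le\frac8{15}s(1-B)$. Adding the two contributions,
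\be
|{\cal G}|\ \ge\ \left[\,|f|-\frac{8s}{15M^2}\,(g-|f|)\right](s^2+t^2+u^2).
\label{flip}
\ee

\section{On the validity of the effective cross section}

We keep $p\le q$, that is $y\le1/2$. In this section $\rho$ stands for $\rho(p,q)$.

\subsection{The exact minimum at central angles}

Let us suppose that $s\le3y/4$. Then $x\le1-s$ and $p\le3/16$, so that
\[
\rho\le\frac34\,\frac{1+p}{1-2p^2}<1\qquad\mbox{and}\qquad\delta=0 .
\]
We multiply Eqs.~(\ref{L1}), (\ref{L2}) and (\ref{L0}) respectively by
\[
\alpha_1=\frac{x^3(1+q)^2}{(1-s)^2},\qquad \alpha_2=\frac{y^3(1+p)^2}{(1-s)^2},\qquad
1-\alpha_1-\alpha_2 .
\]
We must check that the last factor is non-negative. With $w=xy$,
\[
(1-s)^2(1-\alpha_1-\alpha_2)=3w-4s(1-w)^2+5s^2w(1-w).
\]
Since $\alpha_1+\alpha_2$ increases with $s$, it is enough to take $s=3y/4$. The right-hand side is then
\[
3y^2\left[\tfrac{15}{16}\,w(1-w)+x(1-2y)-y^3\right].
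\]
This is positive, because $1-w\ge3/4$ and $y^3\le w/2$.

The sum of the three inequalities, multiplied by $X_*$, is
\[
X_*X+x^4U_*U+y^4T_*T\ \ge\ X_*^2+x^4U_*^2+y^4T_*^2 .
\]
By the Cauchy-Schwarz inequality, $S$ is at least its value for the tower. Restoring $M$, we have shown
that for $\min(|t|,|u|)\ge4s^2/(3M^2)$
\be
\frac{d\sigma}{d\Omega}\ \ge\ \frac{g^2M^8}{128\pi^2s}\;
\frac{s^4(M^2-s)^2+t^4(M^2-t)^2+u^4(M^2-u)^2}{(M^2-s)^2(M^2-t)^2(M^2-u)^2}.
\label{central}
\ee
The tower gives equality at every point of this domain. The bound therefore remains optimal after
integration over any acceptance contained in it.

\subsection{All angles}

We now prove Eq.~(\ref{main}). By Eq.~(\ref{ratio}), it is enough to show that $S\ge(1+e)R(s)$. We write
\[
R=\frac{8+\beta}{9\,(1+s/2)^4},\qquad \beta=\left(\frac{1+s/2}{1-s}\right)^2,\qquad 1+3s\le\beta\le4 .
\]
The functions $\beta$, $1/\beta$ and $R$ are convex in $s$.

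\subsubsection{The forward region, $y\le sx$}

Here $y\le2/7$ and $\epsilon\le sy\le2s/7$. The Cauchy-Schwarz inequality gives
$(X+xU)^2\le S\,(1+x^{-2})$. We also have
\[
1+e=2x^2(1+\epsilon)^2,\qquad \frac{(1+x)^2}{2(1+x^2)}=1-\frac{y^2}{2(1+x^2)}\ge1-\frac\epsilon4 .
\]
With Eq.~(\ref{L3}), we obtain
\[
\frac S{1+e}\ \ge\ \frac{(1-0.425\,\epsilon)^2\,(1-\epsilon/4)}{(1+\epsilon)^2}
\ \ge\ 1-3.1\,\epsilon\ \ge\ 1-0.886\,s .
\]
By convexity, $R$ lies below its chord: $R(s)\le1-\frac52\cdot\frac{347}{972}\,s\le1-0.892\,s$. The
inequality is proved in this region.

\subsubsection{The remaining region, $y\ge sx$}

Let $v=x-y=|\cos\theta|$ and $V=v^2$. Then
\[
c\equiv x^3+y^3=\frac{1+3V}{4},\qquad e=\frac{1+6V+V^2}{8}\le c .
\]

\paragraph{The size of $\delta$.} We first show that $\rho\le2$ and
\be
\delta\le\tfrac12\,sV(1-V).
\label{delta}
\ee
If $y\ge1/3$, we have $\rho\le\frac23\cdot\frac65\cdot\frac{25}{23}\,\frac xy<\frac xy\le2$. Then
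\[
\delta\le\frac{p\,(x-y)^2}{4xy}=\frac{sV}{2(1+v)} .
\]
Eq.~(\ref{delta}) follows, since $(1+v)(1-V)\ge1$ for $v\le1/3$.

If $y\le1/3$, we have $q\ge2p$, $p\le2/15$ and $sx/y\le1$. Thus
$\rho\le\frac53(1+p^2)/(1-2p^2)<2$, and $\delta\le p/8=s(1-v)/16$. Eq.~(\ref{delta}) follows, since
$8V(1+v)\ge1$ for $v\ge1/3$.

\paragraph{The combination.} Let $k=\min(\beta,1/c)$. We multiply Eqs.~(\ref{L1}), (\ref{L2}) and
(\ref{L0}) respectively by $kx^3$, $ky^3$ and $1-kc\ge0$. Since $kx^3\le1$ and $x^4\le e$, the sum gives
\[
X+k(1-s)\left[\frac{x^4\,U}{1+q}+\frac{y^4\,T}{1+p}\right]\ \ge\ (1-\delta)(1+ke)\,X_* .
\]
We apply $W^2\ge2WW_0-W_0^2$ to $W=X,U,T$, with the respective values
\[
W_0=X_*,\qquad \frac{k(1-s)X_*}{1+q},\qquad \frac{k(1-s)X_*}{1+p}.
\]
We also need
\[
\frac{x^4}{(1+q)^2}+\frac{y^4}{(1+p)^2}\ \le\ \frac{e}{(1+s/2)^2}.
\]
This holds because the right side minus the left side equals $s(x-\frac12)[H(x)-H(y)]/(1+s/2)^2$, where
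$H(z)=z^4(2+s/2+sz)/(1+sz)^2$ is increasing. Using $ke\le1$, we arrive at
\[
S\ \ge\ X_*^2\left[1+2ke-\frac{k^2e}{\beta}-4\delta\right].
\]
Now $X_*\ge(1+s/2)^{-2}$. In view of Eq.~(\ref{delta}), it only remains to prove that
\be
E\equiv1+2ke-\frac{k^2e}{\beta}-\frac{(1+e)(8+\beta)}9\ \ge\ 2sV(1-V).
\label{E}
\ee

\paragraph{The last inequality.} If $k=\beta$, then
\[
E=\frac{(\beta-1)(8e-1)}{9}\ \ge\ \frac{3s\cdot6V}{9}=2sV .
\]
If $k=1/c$, then $s$ lies in $[s_0,2/5]$, where $s_0$ is defined by $\beta(s_0)=1/c$. At fixed $V$, the
function $E$ is concave in $s$ on this interval, so it is enough to check the two ends. The end $s_0$ is
the previous case. At $s=2/5$ we have $\beta=4$, and
\[
E=\frac{V\left[(1-V)(12+59V+17V^2)+8V^3\right]}{6\,(1+3V)^2}\ \ge\ \frac45\,V(1-V),
\]
because $12+59V+17V^2\ge4.8\,(1+3V)^2$ on $[0,1]$. This proves Eq.~(\ref{E}), and therefore
Eq.~(\ref{main}).

\subsubsection{Optimality}

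At $90^\circ$, the tower has $X=(1+s/2)^{-2}$, $U=T=[(1-s)(1+s/2)]^{-1}$ and $e=1/8$. Its ratio
$d\sigma/d\sigma_0$ is exactly $R(s)$, so $R$ cannot be increased at any $s\le2/5$.

The range of energies is also close to the largest possible. The derivative $R'$ has the sign of
$(1+2s)(1+s/2)^2-16(1-s)^3$, which is negative for $s\le2/5$ and positive for $0.45\le s<1$. A slightly
heavier tower satisfies the same assumptions, and it gives the ratio $R(s')$ with $s'<s$. Hence
Eq.~(\ref{main}) is false for $0.45\le s/M^2<1$.

\subsection{Arbitrary four-photon couplings}

We insert the bound on $S$ and Eq.~(\ref{flip}) into Eq.~(\ref{ratio}). For $s\le2M^2/5$, all angles and
all allowed $(\zeta_1,\zeta_2)$, this gives
\be
\frac{d\sigma}{d\Omega}\ \ge\ \frac{(s^2+st+t^2)^2}{64\pi^2s}
\left[R\,g^2+2\left(|f|-\frac{8s}{15M^2}(g-|f|)\right)_+^2\right]
\ \ge\ 0.58\,\frac{d\sigma_{\rm EFT}}{d\Omega}.
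\label{both}
\ee
For the last step, the worst case is $s=2M^2/5$. With $\varphi=|f|/g$, we need
\[
\frac{625}{972}+2\left(\frac{91\varphi-16}{75}\right)_+^2\ \ge\ 0.58\,(1+2\varphi^2).
\]
For $\varphi\le16/91$, the right side is below $0.62$. For larger $\varphi$, the difference of the two
sides is at least $1.784\,\varphi^2-1.036\,\varphi+0.154$, whose discriminant is negative. The best
constant in Eq.~(\ref{both}) therefore lies between $0.58$ and $625/972$.

\section{Consequences for the searches at the LHC}

The inequalities above hold at each mass and angle. They can thus be integrated with any unpolarised
two-photon luminosity and any efficiency depending on the kinematics. Events with $\sqrt s>0.63\,M$ can
only add to the signal, and the bound is set to zero for them.

\subsection{Form factors}

Let us multiply $g$ in $d\sigma_0$ by the dipole factor $(1+s/\Lambda^2)^{-2}$. The result is a lower
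bound on the cross section, for all theories and all $s\le2M^2/5$, if and only if
\[
\Lambda^2\le\tfrac{12}{5}M^2 .
\]
The condition is necessary because $R=1-5s/3+O(s^2)$. To see that it is sufficient, we use the inequality
of arithmetic and geometric means, $R\ge(1+s/2)^{-34/9}(1-s)^{-2/9}$. The logarithmic derivative of the
right side is at least $-\frac53/(1+5s/12)$, so that $R\ge(1+5s/12)^{-4}$. The scale of the form factor
is thus fixed by the threshold.

\subsection{Kaluza-Klein gravitons}

In the notation of \cite{review}, the KK gravitons give $f=0$ and $g_{KK}=\kappa^2/(4\tilde k^4)$, with
$\tilde k\simeq m_{KK}/3.8$. Their cross section is then turned into a bound by Eq.~(\ref{main}). Let us
suppose that the accepted masses lie below $0.63\,M$, and that $g=g_{KK}$ as in \cite{review}. At fixed
$\kappa$, the lower limit on $m_{KK}$ is then weakened by a factor of at most $(972/625)^{1/8}\simeq1.06$,
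whatever the higher operators.

Heavier states may also shift $g$ itself, but forward positivity restricts this in the usual way. A
spin-2 exchange adds $\lambda_n[(m_n^2-t)^{-1}+(m_n^2-u)^{-1}]$ to $g\Phi$, with $\lambda_n>0$. It
contributes $2\lambda_n/m_n^2$ to the tree-level coefficient $g_{KK}$, and $\lambda_n/m_n^2$ to the sum
$g\av1_A\le g$. Hence $g\ge g_{KK}/2$, and the total factor is at most
$(4\times972/625)^{1/8}\simeq1.26$.

\subsection{Anomalous couplings}

Under the same condition on the accepted masses, Eq.~(\ref{both}) enlarges the allowed region of
$(\zeta_1,\zeta_2)$ by a factor of at most $0.58^{-1/2}<1.32$. For example, the EFT limits
$|\zeta_1|<0.073$ TeV$^{-4}$ and $|\zeta_2|<0.15$ TeV$^{-4}$ of CMS and TOTEM \cite{cmstotem} become
$|\zeta_1|<0.096$ TeV$^{-4}$ and $|\zeta_2|<0.20$ TeV$^{-4}$. They then hold to all orders in $s/M^2$.
For a lower threshold, the experiments would need to provide their efficiency in bins of mass.

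These statements inherit assumption (i). Photon loops give relative corrections of order $gs^2/(16\pi^2)$,
up to logarithms \cite{haring}. This is about 10\% at $\sqrt s=2$ TeV for $g=1$ TeV$^{-4}$, and it
decreases as the limits improve. The Standard Model amplitude and its interference are not included.

\section{Some perspectives}

Three questions remain open. First, we have not determined the exact minimum for $f\ne0$. It would be
interesting to know whether the constant $0.58$ in Eq.~(\ref{both}) can be raised to $625/972$. Second,
the minimum for $2M^2/5<s<M^2$ is unknown, and we have seen that it is not given by $R$ over most of this
interval. Third, our bounds are optimal within assumptions (i)--(iii), but the tower that saturates them
has infinitely many spins at one mass. Such a spectrum is usually regarded as unphysical, and in a
supersymmetric setting it is in tension with six-point constraints \cite{ehm}. Conditions of this kind
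could only raise the minimum. The limits derived here would then remain valid, and could be made
stronger.

\end{document}
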